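\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\HC}{\mathrm{HC}}
\newcommand{\Pb}{\overline\Phi}
\newcommand{\ind}{\mathbf 1}
\title{Exact worst-case critical values for higher criticism\\ under arbitrary Gaussian correlation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Higher criticism is usually calibrated for independent test statistics or for a known correlation matrix. We determine its worst-case type I error over all correlation matrices. For any number $n$ of two-sided normal tests and any $\alpha\le0.1$, the largest null probability that the statistic reaches $\{n(1-\alpha)/\alpha\}^{1/2}$ is exactly $\alpha$, and perfect correlation attains it. The same holds for one-sided tests when $\alpha\le0.05$. By comparison, the sharp bound for unrestricted dependence is about $2\alpha$ when $n$ is large. The result follows from a Simes-type inequality with critical values $\alpha(j/n)^\gamma$. We prove it for every $\gamma>1$, at all levels below a constant that depends on neither $n$ nor the correlations. For one-sided tests the condition $\gamma>1$ is necessary. The inequality also gives the exact worst case for the Berk--Jones statistic and, at small levels, for the analogous statistic of every finite R\'enyi order. For higher criticism truncated to the smaller half of the $p$-values, we obtain the worst case to first order in the level.
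\end{abstract}

\section{Introduction}
Many studies end with a long list of $z$-scores, and the first question is whether any of them has a nonzero mean. Higher criticism (Donoho and Jin, 2004) addresses it by comparing the observed and expected proportions of small $p$-values at every threshold. It belongs to a family of divergence statistics that includes the test of Berk and Jones (1979); see Jager and Wellner (2007). The null distributions of these statistics are well understood under independence. In genetics and imaging, however, the scores are correlated, and an analyst who holds only summary statistics may not know the correlations.

Work on higher criticism under dependence has mostly used the structure of the correlation matrix. Hall and Jin (2008, 2010) study asymptotic power under decay conditions, and Barnett, Mukherjee and Lin (2017) approximate the null distribution for a given matrix. For simpler statistics, the worst case over all matrices is known. It is independence for the two-sided maximum (\v Sid\'ak, 1967), the regular simplex for the one-sided maximum (Mulgund, 2026), and perfect correlation for the upper tail of the sum of squares (Sz\'ekely and Bakirov, 2003). Jin, Ke and Wang (2026) seek tight type I error bounds of this kind for global tests. They treat convex acceptance regions through the Gaussian correlation inequality, and set higher criticism aside as hard to analyze under arbitrary correlation.

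Two general tools apply, but neither answers the question. The bound for unrestricted dependence (Hommel, 1983; Lehmann and Romano, 2005) turns out to lose a factor of about two. The Simes (1986) inequality would suffice, but its classical proofs need positive dependence (Sarkar, 1998; Benjamini and Yekutieli, 2001), and it fails for negatively correlated one-sided tests (Hochberg and Rom, 1995). For two-sided tests, Wei (2026) bounds the size of the Simes test by $\alpha[1+O\{(\alpha\log 2n)^{1/3}\}]$, and Zhang (2026) obtains exact inequalities by a small-level limiting argument. To our knowledge, no earlier result gives an exact bound for higher criticism at a conventional level, for every dimension and every correlation matrix.

This paper gives such a bound. We condition on one score and project the others onto it. Rejections of strongly and positively correlated scores persist as that score grows, whereas the remaining rejections may disappear. We show that the damage from these losses is at most linear in their number. This reduces an optimization over $n\times n$ matrices to an inequality in a single correlation coefficient, which can be checked with a normal table. The resulting critical value has a closed form and cannot be lowered.

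\section{Higher criticism as a boundary crossing test}\label{sec:setup}
Under the global null hypothesis, let $Y\sim\mathsf N(0,\Sigma)$, where $\Sigma$ is any $n\times n$ correlation matrix, possibly singular. Write $\varphi$ and $\Pb$ for the standard normal density and upper tail. The $p$-values are either all two-sided, $p_j=2\Pb(|Y_j|)$, or all one-sided, $p_j=\Pb(Y_j)$. Their order statistics are $p_{(1)}\le\dots\le p_{(n)}$. We call a level $\alpha>0$ \emph{conventional} if $\alpha\le0.1$ in the two-sided case, or $\alpha\le0.05$ in the one-sided case. The higher criticism statistic is
\begin{equation}\label{eq:hc}
\HC_n=\max_{1\le j\le n}\frac{n^{1/2}(j/n-p_{(j)})}{\{p_{(j)}(1-p_{(j)})\}^{1/2}}.
\end{equation}

It is convenient to embed $\HC_n$ in a family. For $s>0$, the R\'enyi divergence between two Bernoulli distributions is
\[
D_s(q\,\|\,p)=\frac1{s-1}\log\{q^sp^{1-s}+(1-q)^s(1-p)^{1-s}\},
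\]
with $s=1$ and $s=\infty$ defined as limits. Put
\[
P_s=\min_{j:\;p_{(j)}<j/n}\exp\{-D_s(j/n\,\|\,p_{(j)})\}.
\]
Then $P_2=(1+\HC_n^2/n)^{-1}$. Moreover, $-n\log P_1$ is the Berk--Jones statistic, $P_{1/2}$ is a minimal squared Bhattacharyya coefficient, and $P_\infty$ is the Simes $p$-value. The term $j=n$ shows that $P_s\le p_{(n)}$ for every $s$.

For $1\le k\le n$, define the crossing event
\[
\mathcal C_k(\alpha,\gamma)=\{p_{(j)}\le\alpha(j/k)^\gamma\text{ for some }j\le k\}.
\]
Only Section~\ref{sec:trunc} needs $k<n$.

\begin{proposition}\label{prop:renyi}
The statistic $P_s$ is nonincreasing in $s$. For $1<s<\infty$ and $0<\alpha<1$,
\[
\{P_s\le\alpha\}\subset\mathcal C_n\Bigl(\alpha,\frac{s-\alpha^{s-1}}{s-1}\Bigr).
\]
In particular, $\{P_s\le\alpha\}\subset\mathcal C_n(\alpha,1.9)$ when $0<s\le2$ and $\alpha\le0.1$.
\end{proposition}
Appendix~A.1 has the proof. It therefore suffices to bound the probability of a crossing event.

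\section{Worst-case type I error}\label{sec:main}
Fix $\gamma\in(1,2]$ and $\alpha<1/2$, and put $a=\gamma-1$. For $0<v\le1$, let $t(v)$ be the positive score whose $p$-value is $\alpha v^\gamma$, and write $t=t(1)$. A level is conventional exactly when $\Pb(t)\le0.05$. Let $\ell=-\log\Pb$. Then
\begin{equation}\label{eq:ell}
\ell\{t(v)\}=\ell(t)+\gamma\log(1/v),\qquad \ell'(y)>y,\qquad 0<\ell''(y)<1.
\end{equation}
The two inequalities are standard properties of the normal hazard (Sampford, 1953). The derivation has three steps.

\subsection{Conditioning on one score}
Let $R$ be the largest $q\in\{0,1/k,\dots,1\}$ such that at least $kq$ of the $p$-values are at most $\alpha q^\gamma$. Then $\mathcal C_k(\alpha,\gamma)=\{R>0\}$. Reading $0/0$ as $0$, we have
\begin{equation}\label{eq:split}
\ind\{R>0\}\le\frac1k\sum_{i=1}^n\frac{\ind\{p_i\le\alpha R^\gamma\}}{R}.
\end{equation}
This is the usual decomposition for step-up tests (Benjamini and Yekutieli, 2001). As in Fithian and Lei (2022), we analyze its $i$th term given the residuals from regression on $Y_i$.

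Fix $i$. Change the sign of each $Y_j$ that is negatively correlated with $Y_i$, keeping the original $p$-values. We can then write
\[
Y_j=\rho_jY_i+W_j,\qquad \rho_j=|\Sigma_{ij}|,\qquad W_j\sim\mathsf N(0,1-\rho_j^2),
\]
where $W$ is independent of $Y_i$. In the two-sided case we also condition on $Y_i>0$, which by symmetry leaves the law of the $p$-values unchanged. In both cases $p_i$ is uniform and independent of $W$.

Let $R(v)$ be the value of $R$ when $Y_i=t(v)$ and $W$ is held fixed. Substituting $p_i=\alpha v^\gamma$ in \eqref{eq:split} gives
\begin{equation}\label{eq:J}
\Pr\{\mathcal C_k(\alpha,\gamma)\}\le\frac\alpha k\sum_{i=1}^n\E(J_i),
\qquad
J_i=\gamma\int_0^1\frac{v^a\,\ind\{R(v)\ge v\}}{R(v)}\,dv.
\end{equation}
If $R(v)$ were nonincreasing, $J_i$ would be at most one. Under general correlation it is not, and losing a single rejection can make $R$ collapse. The next step bounds the cost of a collapse.

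\subsection{A bound for fixed residuals}
Define
\[
\lambda_0=(a/\gamma)^{1/a},\qquad \Psi(x)=\frac\gamma a(1-x^{4a})+x^{4\gamma-1}.
\]
Choose a constant $C$, depending only on $\gamma$, such that
\begin{equation}\label{eq:C}
C\ge2/\lambda_0-1,\qquad \Psi(x)^{1/a}\le1+(C-1)(1-x)\quad\text{for }\tfrac12\le x\le1.
\end{equation}
Such a constant exists because $\Psi$ is positive and smooth on $[1/2,1]$ and $\Psi(1)=1$. For $\gamma=1.9$ we take $C=3.8$, as verified in Appendix~A.2.

Fix $W$. If $R(v)<v$ for all $v$, then $J_i=0$. Otherwise, since $R(\cdot)$ is upper semicontinuous, there is a largest $v_*$ with $R(v_*)\ge v_*$. Put $q=R(v_*)$ and $\lambda=v_*/q\le1$.

At $Y_i=t(v_*)$, select exactly $kq$ indices with $p_j\le\alpha q^\gamma$. Each satisfies $|Y_j|\ge t(q)$. Call a selected index \emph{stable} if $\rho_j\ge1/3$ and $Y_j\ge t(q)$. Let $kf$ and $kg$ be the numbers of stable and other selected indices, so that $f+g=q$.

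\begin{proposition}\label{prop:path}
If $\ell'(t)^2\ge\max(6\log2,\gamma/a)$, then
\[
J_i^{1/a}\le\min\{(\lambda/\lambda_0)\,q,\ f+Cg\}.
\]
\end{proposition}
Appendix~A.3 has the proof. The idea is that the stable scores rise at least one third as fast as $Y_i$. After a collapse, they soon become large enough to be rejected on their own.

For any $\gamma$, the hypothesis holds at all sufficiently small levels. For $\gamma=1.9$ it holds at every conventional level, because $\ell'(t)>2.06$ there.

\subsection{Reduction to a single correlation}
The quantities $\lambda$, $f$ and $g$ depend on all the residuals jointly. We replace them by a sum of terms, each involving one residual. Let $m_j$ be the length of the interval
\[
\{m\in(0,1]:\ W_j\ge t-\rho_j\,t(\lambda_0m)\},
\]
and define
\begin{equation}\label{eq:chi}
\chi_j=m_j+(C-1)\,\ind\{\rho_j<1/3,\ m_j=1\}+C\,\ind\{W_j\le-(1+\rho_j)t\}.
\end{equation}

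\begin{proposition}\label{prop:chi}
For each $\gamma\in(1,2]$ there is $\alpha_\gamma>0$ such that the following hold for $\alpha\le\alpha_\gamma$.
\begin{enumerate}
\item[(i)] For every value of $W$, $J_i^{1/a}\le k^{-1}\sum_{j=1}^n\chi_j$.
\item[(ii)] For every $j$, $\E(\chi_j)\le1$, with strict inequality if $\rho_j<1$.
\end{enumerate}
For $\gamma=1.9$, both statements hold at every conventional level.
\end{proposition}
The two parts are proved in Appendices~A.4 and~A.5. Part (ii) involves only the marginal law of $W_j$, so the dependence among the residuals plays no role.

\subsection{Closed-form critical value}
Take $k=n$. Since $a\le1$, Jensen's inequality and Proposition~\ref{prop:chi} give $\E(J_i)\le\{\E(J_i^{1/a})\}^a\le1$. Inserting this in \eqref{eq:J}, and noting that $\mathcal C_n(\alpha,\gamma)$ shrinks as $\gamma$ grows, proves the following theorem.

\begin{theorem}\label{thm:power}
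For each $\gamma>1$ there is $\alpha_\gamma>0$ such that, for every $n$, every correlation matrix $\Sigma$ and every $0<\alpha\le\alpha_\gamma$,
\[
\Pr\{p_{(j)}\le\alpha(j/n)^\gamma\text{ for some }j\}\le\alpha.
\]
The inequality is strict if some entry of $\Sigma$ lies in $(-1,1)$. For $\gamma\ge1.9$, these conclusions hold at every conventional level.
\end{theorem}

Proposition~\ref{prop:renyi} transfers the bound to the R\'enyi family. For $s>2$ and $\alpha^{s-1}\le1/2$, we use it with $\gamma=(s-1/2)/(s-1)$. Conversely, if all scores coincide, then $P_s\le p_1$ and $p_1$ is uniform. This proves our main result.

\begin{theorem}\label{thm:hc}
For every $n$ and every conventional level $\alpha$,
\begin{equation}\label{eq:main}
\max_\Sigma\ \Pr\Bigl[\HC_n\ge\{n(1-\alpha)/\alpha\}^{1/2}\Bigr]=\alpha,
\end{equation}
and the maximum is attained when all correlations equal one. More generally, $\max_\Sigma\Pr(P_s\le\alpha)=\alpha$ for $0<s\le2$ at every conventional level. For each finite $s>2$, the same identity holds at all levels below a positive constant that depends only on $s$.
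\end{theorem}

Crossing inequalities give simultaneous bounds on the number of false rejections, as in Meinshausen and Rice (2006). Applying Theorem~\ref{thm:power} to the null coordinates alone gives the following bound.

\begin{corollary}
Let $Y\sim\mathsf N(\mu,\Sigma)$ with any $\mu$ and any correlation matrix $\Sigma$, and let $\alpha$ be conventional. With probability at least $1-\alpha$,
\[
\#\{j:\mu_j=0,\ p_j\le u\}\le n(u/\alpha)^{10/19}\quad\text{for all }u\in(0,1).
\]
\end{corollary}

\noindent\textbf{Remark 1.} For one-sided tests, the conditions $\gamma>1$ and $s<\infty$ are necessary. We recall the known example (Hochberg and Rom, 1995). Take $n=2$, correlation $\rho\in(-1,0)$ and $\alpha<1/2$. The Simes test has size
\[
\alpha-\Pr(p_1,p_2\le\alpha/2)+\Pr(\alpha/2<p_1,p_2\le\alpha).
\]
At scores $x,y>0$, the joint density of the $p$-values is proportional to
\[
\exp\Bigl\{-\frac{\rho^2x^2+\rho^2y^2-2\rho xy}{2(1-\rho^2)}\Bigr\}.
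\]
This is strictly increasing in each $p$-value, so the size exceeds $\alpha$.

\medskip
\noindent\textbf{Remark 2.} The critical value in \eqref{eq:main} has order $n^{1/2}$, whereas under independence it has order $(\log\log n)^{1/2}$ (Donoho and Jin, 2004). By Theorem~\ref{thm:hc}, no smaller fixed threshold is valid for every $\Sigma$. The formula is thus the exact price of using higher criticism with no information about the correlations.

\section{Truncated higher criticism}\label{sec:trunc}
The maximum in \eqref{eq:hc} is often restricted to $j\le k$, commonly with $k=n/2$. Denote the resulting statistic by $\HC_{n,k}$. The upper bound in Theorem~\ref{thm:hc} still applies, but it can be reduced.

\begin{theorem}\label{thm:trunc}
Let $\alpha$ be conventional, $c=\{n(1-\alpha)/\alpha\}^{1/2}$ and $K=n/k$. Let $\beta\in(0,\alpha]$ solve
\[
n^{1/2}(k/n-\beta)=c\,\{\beta(1-\beta)\}^{1/2},
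\]
and let $t_\beta$ be the positive score with $p$-value $\beta$. Then, for every $\Sigma$,
\[
\Pr(\HC_{n,k}\ge c)\le K\beta\,(1+2.8K\varepsilon_\beta),
\qquad
\varepsilon_\beta=\Pb\Bigl(\frac{2t_\beta-0.68}{\sqrt8}\Bigr)+\Pb(t_\beta).
\]
If $K$ is an integer, then $K$ independent blocks of $k$ identical scores give a probability of at least $1-(1-\beta)^K$.
\end{theorem}
Appendix~A.6 has the proof. For a fixed integer $K$, the worst-case size is therefore $K\beta\{1+o(1)\}$ as $\beta\to0$, uniformly in $n$. For $k=n/2$ it is asymptotic to $n/(2c^2)$.

\section{Numerical comparison}
The statistic $\HC_n$ reaches the critical value in \eqref{eq:main} exactly when $p_{(j)}\le b_j$ for some $j$. Here $b_j\in(0,\alpha]$ solves $Q(b_j)=j/n$, with
\begin{equation}\label{eq:Q}
Q(b)=b+\{(1-\alpha)/\alpha\}^{1/2}\{b(1-b)\}^{1/2}.
\end{equation}
For valid $p$-values with unrestricted dependence, the probability of this event is at most $n\sum_j(b_j-b_{j-1})/j$, where $b_0=0$. This bound is sharp whenever it is at most one (Lehmann and Romano, 2005, Lemma 3.1). As $n\to\infty$, it tends to
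\[
\int_0^\alpha\frac{db}{Q(b)}=2\{\alpha(1-\alpha)\}^{1/2}\arcsin(\alpha^{1/2})-\alpha\log(1-\alpha).
\]
Table~\ref{tab} compares this limit with Theorem~\ref{thm:hc}. Joint normality alone removes about half of the worst-case error.

\begin{table}[ht]
\centering
\caption{Worst-case size of higher criticism for two-sided tests.}\label{tab}
\begin{tabular}{ccc}
\toprule
Critical value & Any Gaussian correlation, any $n$ & Any dependence, $n\to\infty$\\
\midrule
$(9n)^{1/2}$ & 0.100 & 0.204\\
$(19n)^{1/2}$ & 0.050 & 0.101\\
$(99n)^{1/2}$ & 0.010 & 0.020\\
\bottomrule
\end{tabular}
\end{table}

\section{Discussion}
At conventional levels and in every dimension, perfect correlation is the least favourable Gaussian dependence for higher criticism and for the Berk--Jones test. The argument needs neither positive dependence nor a convex acceptance region. It uses the fact that the boundary $\alpha q^\gamma$ is superlinear. A weakly correlated score usually stays out of the rejection set, and the resulting saving pays for the occasions when it enters and later leaves.

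Three questions remain open. We have not found the largest level at which Theorem~\ref{thm:hc} holds. For the truncated statistic, our bounds agree only to first order. Finally, the constant $\alpha_\gamma$ produced by the proof tends to zero as $\gamma\downarrow1$, so the argument does not decide the two-sided Simes inequality itself.

\section*{References}
{\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item Barnett, I., Mukherjee, R. and Lin, X. (2017). The generalized higher criticism for testing SNP-set effects in genetic association studies. \emph{J. Amer. Statist. Assoc.} 112, 64--76.
\item Benjamini, Y. and Yekutieli, D. (2001). The control of the false discovery rate in multiple testing under dependency. \emph{Ann. Statist.} 29, 1165--1188.
\item Berk, R. H. and Jones, D. H. (1979). Goodness-of-fit test statistics that dominate the Kolmogorov statistics. \emph{Z. Wahrsch. Verw. Gebiete} 47, 47--59.
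\item Donoho, D. and Jin, J. (2004). Higher criticism for detecting sparse heterogeneous mixtures. \emph{Ann. Statist.} 32, 962--994.
\item Fithian, W. and Lei, L. (2022). Conditional calibration for false discovery rate control under dependence. \emph{Ann. Statist.} 50, 3091--3118.
\item Hall, P. and Jin, J. (2008). Properties of higher criticism under strong dependence. \emph{Ann. Statist.} 36, 381--402.
\item Hall, P. and Jin, J. (2010). Innovated higher criticism for detecting sparse signals in correlated noise. \emph{Ann. Statist.} 38, 1686--1732.
\item Hochberg, Y. and Rom, D. (1995). Extensions of multiple testing procedures based on Simes' test. \emph{J. Statist. Plann. Inference} 48, 141--152.
\item Hommel, G. (1983). Tests of the overall hypothesis for arbitrary dependence structures. \emph{Biometrical J.} 25, 423--430.
\item Jager, L. and Wellner, J. A. (2007). Goodness-of-fit tests via phi-divergences. \emph{Ann. Statist.} 35, 2018--2053.
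\item Jin, J., Ke, Z. T. and Wang, J. (2026). Applications of Royen's Gaussian correlation inequality in high-dimensional testing. arXiv:2610.15188.
\item Lehmann, E. L. and Romano, J. P. (2005). Generalizations of the familywise error rate. \emph{Ann. Statist.} 33, 1138--1154.
\item Meinshausen, N. and Rice, J. (2006). Estimating the proportion of false null hypotheses among a large number of independently tested hypotheses. \emph{Ann. Statist.} 34, 373--393.
\item Mulgund, A. (2026). Stochastic domination of Gaussian maxima by the regular simplex. arXiv:2609.28452.
\item Sampford, M. R. (1953). Some inequalities on Mill's ratio and related functions. \emph{Ann. Math. Statist.} 24, 130--132.
\item Sarkar, S. K. (1998). Some probability inequalities for ordered MTP$_2$ random variables: a proof of the Simes conjecture. \emph{Ann. Statist.} 26, 494--504.
\item \v Sid\'ak, Z. (1967). Rectangular confidence regions for the means of multivariate normal distributions. \emph{J. Amer. Statist. Assoc.} 62, 626--633.
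\item Simes, R. J. (1986). An improved Bonferroni procedure for multiple tests of significance. \emph{Biometrika} 73, 751--754.
\item Sz\'ekely, G. J. and Bakirov, N. K. (2003). Extremal probabilities for Gaussian quadratic forms. \emph{Probab. Theory Related Fields} 126, 184--202.
\item van Erven, T. and Harremo\"es, P. (2014). R\'enyi divergence and Kullback--Leibler divergence. \emph{IEEE Trans. Inform. Theory} 60, 3797--3820.
\item Wei, Z. (2026). Uniform FDR consistency of the Benjamini--Hochberg procedure under Gaussian dependence. arXiv:2611.40273.
\item Zhang, X. (2026). Exact Simes inequalities for two-sided Gaussian tests. arXiv:2611.02513.
\end{list}}

\appendix
\section{Proofs}

\subsection{Proof of Proposition~\ref{prop:renyi}}
R\'enyi divergence is nondecreasing in its order (van Erven and Harremo\"es, 2014), so $P_s$ is nonincreasing in $s$.

Let $s>1$ and $\eta=\alpha^{s-1}\in(0,1)$. Suppose that $p<q$ and $D_s(q\,\|\,p)\ge\log(1/\alpha)$. Since $(1-q)^s(1-p)^{1-s}\le1-q$,
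\[
q^sp^{1-s}\ge\alpha^{1-s}\{1-\eta(1-q)\}\ge\alpha^{1-s}q^\eta,
\]
where the last step uses the concavity of $q^\eta$. Hence $p\le\alpha q^{(s-\eta)/(s-1)}$. For $s=2$ the exponent is $2-\alpha$, which is at least $1.9$ when $\alpha\le0.1$. Monotonicity in $s$ covers $s<2$.

\subsection{The constant $C$ for $\gamma=1.9$}
Here $a=0.9$ and $1/\lambda_0=(19/9)^{10/9}<2.294$, so $2/\lambda_0-1<3.8$. The function
\[
-\Psi'(x)=7.6x^{2.6}-6.6x^{5.6}
\]
is nonnegative on $[0,1]$. Its maximum occurs at $x^3=19.76/36.96$ and is less than $2.37$. Therefore $1\le\Psi(x)\le19/9$ and $\Psi(x)-1\le2.37(1-x)$. The convex function $z^{10/9}$ lies below its chord on $[1,19/9]$, so
\[
\Psi(x)^{10/9}-1\le\frac{1.294}{10/9}\{\Psi(x)-1\}\le2.77(1-x).
\]
Thus \eqref{eq:C} holds with $C=3.8$.

\subsection{Proof of Proposition~\ref{prop:path}}
The integrand in \eqref{eq:J} vanishes for $v>v_*$ and is at most $v^{a-1}$ elsewhere. Hence $J_i\le(\gamma/a)v_*^a$, which is the first bound.

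For the second bound, put $x=f/q$, so that $f+Cg=q\{1+(C-1)(1-x)\}$. If $x<1/2$, then \eqref{eq:C} gives $f+Cg\ge q(C+1)/2\ge q/\lambda_0$, and the first bound suffices. Assume from now on that $x\ge1/2$.

\emph{Step 1: recovery after a collapse.} Let $y_*=t(v_*)$ and $\delta=t(f)-t(q)\ge0$. When $Y_i\ge y_*+3\delta$, every stable index has $Y_j\ge t(q)+\delta=t(f)$, and therefore $p_j\le\alpha f^\gamma$. In the one-sided case this uses that stable indices did not have their signs changed. That is so because a selected index with changed sign has $Y_j\le-t(q)$.

Consequently $R\ge f$ whenever $Y_i\ge y_*+3\delta$. Put $G(y)=\Pb(y)/\Pb(t)$, so that $G\{t(v)\}=v^\gamma$ and $-G'=\ell'G$. Change variables to $y=t(v)$ in \eqref{eq:J}. Bound $\ind\{R\ge v\}/R$ by $1/v$ before $y_*+3\delta$ and by $1/f$ after it. This gives
\begin{equation}\label{eq:two}
J_i\le\int_{y_*}^{y_*+3\delta}\ell'(y)\,G(y)^{a/\gamma}\,dy+\frac{G(y_*+3\delta)}f.
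\end{equation}

\emph{Step 2: moving the starting point.} The logarithmic derivative of the integrand is $\ell''/\ell'-(a/\gamma)\ell'$. It is negative on $[t,\infty)$, because $\ell''<1$ and $\ell'(t)^2\ge\gamma/a$. Both terms in \eqref{eq:two} are therefore nonincreasing in $y_*$. Since $y_*\ge t(q)$, we may replace $y_*$ by $t(q)$. Defining $v_1\le f$ by $t(v_1)=t(q)+3\delta$, we obtain
\begin{equation}\label{eq:v1}
J_i\le\frac\gamma a(q^a-v_1^a)+\frac{v_1^\gamma}f.
\end{equation}

\emph{Step 3: a lower bound on $v_1$.} Let
\[
L=\ell\{t(q)+\delta\}-\ell\{t(q)\}=\gamma\log(1/x)\le2\log2.
\]
Convexity of $\ell$ gives $\delta\le L/\ell'(t)$. Since $\ell'(t)^2\ge6\log2\ge3L$, it follows that $3\delta^2\le L$. Because $\ell''<1$, three successive increments of $\ell$ of length $\delta$, starting at $t(q)$, are at most $L$, $L+\delta^2$ and $L+2\delta^2$. Hence
\[
\gamma\log(q/v_1)\le3L+3\delta^2\le4L,
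\]
that is, $v_1\ge qx^4$.

The right side of \eqref{eq:v1} has derivative $\gamma v_1^{a-1}(v_1/f-1)\le0$ for $0<v_1\le f$. Replacing $v_1$ by $qx^4$ thus gives $J_i\le q^a\Psi(x)$. By \eqref{eq:C}, $J_i^{1/a}\le f+Cg$.

\subsection{Proof of Proposition~\ref{prop:chi}(i)}
Take any level at which Proposition~\ref{prop:path} applies. We may assume that $v_*$ exists, since otherwise $J_i=0$. The function $\ell^{-1}$ is concave, so \eqref{eq:ell} implies $t(\lambda q)-t(q)\le t(\lambda)-t$.

Consider a selected index $j$ at $Y_i=t(v_*)=t(\lambda q)$. If $Y_j\ge t(q)$, then
\[
W_j\ge(1-\rho_j)t(q)-\rho_j\{t(\lambda q)-t(q)\}\ge t-\rho_j\,t(\lambda),
\]
and hence $m_j\ge\min(1,\lambda/\lambda_0)$. If instead $Y_j\le-t(q)$, then $W_j\le-(1+\rho_j)t$, and hence $\chi_j\ge C$.

Suppose that $\lambda<\lambda_0$. Then every selected index has $\chi_j\ge\lambda/\lambda_0$, so $k^{-1}\sum_j\chi_j\ge(\lambda/\lambda_0)q$.

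Suppose that $\lambda\ge\lambda_0$. Then stable indices have $\chi_j\ge1$. Every other selected index satisfies
\begin{equation}\label{eq:bad}
(\rho_j<1/3\text{ and }m_j=1)\qquad\text{or}\qquad W_j\le-(1+\rho_j)t,
\end{equation}
and so has $\chi_j\ge C$. Thus $k^{-1}\sum_j\chi_j\ge f+Cg$. In both cases Proposition~\ref{prop:path} gives the claim.

\subsection{Proof of Proposition~\ref{prop:chi}(ii)}
Write $\rho=\rho_j$ and $\sigma=(1-\rho^2)^{1/2}$. If $\rho=1$, then $W_j=0$ and $\chi_j=m_j\le1$. For $\rho<1$, put
\[
t_0=t(\lambda_0),\qquad d=t_0-t,\qquad d'=t(\lambda_0/2)-t.
\]
By \eqref{eq:ell},
\begin{equation}\label{eq:incr}
0\le t(\lambda_0m)-t_0\le\frac{\gamma\log(1/m)}{t_0}\qquad(0<m\le1).
\end{equation}
As $t$ increases, $t_0$ increases and $d$ decreases. Both $d$ and $d'$ tend to zero as $t\to\infty$.

For $\gamma=1.9$ and $\Pb(t)=0.05$, we have $\Pb(t_0)=0.05\lambda_0^{1.9}=0.01032\ldots$, which lies between $\Pb(2.32)$ and $\Pb(2.31)$. With \eqref{eq:incr}, this shows that at every conventional level
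\begin{equation}\label{eq:num}
t>1.644,\qquad t_0>2.3,\qquad d<0.68,\qquad d'<0.68+\frac{1.9\log2}{2.3}<1.26.
\end{equation}

\emph{Case 1: $0\le\rho<1/3$.} The function $(t-\rho t_0)/\sigma$ has derivative $(\rho t-t_0)/\sigma^3<0$ in $\rho$. Therefore
\begin{equation}\label{eq:weak}
\Pr(m_j=1)=\Pb\Bigl(\frac{t-\rho t_0}\sigma\Bigr)\le\Pb\Bigl(\frac{2t-d}{\sqrt8}\Bigr).
\end{equation}
Using $|\Pb'|\le\varphi(0)$, $\rho/\sigma\le1/\sqrt8$ and \eqref{eq:incr}, we get
\[
\E(m_j)=\int_0^1\Pb\Bigl\{\frac{t-\rho\,t(\lambda_0m)}\sigma\Bigr\}dm
\le\Pr(m_j=1)+\frac{\varphi(0)\gamma}{\sqrt8\,t_0}.
\]
The last event in \eqref{eq:chi} has probability at most $\Pb(t)$. Hence
\[
\E(\chi_j)\le C\Bigl\{\Pb\Bigl(\frac{2t-d}{\sqrt8}\Bigr)+\Pb(t)\Bigr\}+\frac{\varphi(0)\gamma}{\sqrt8\,t_0}.
\]
For fixed $\gamma$, the right side tends to zero as $t\to\infty$. For $\gamma=1.9$ at a conventional level, \eqref{eq:num} gives $(2t-d)/\sqrt8>0.92$, and $\Pb(0.92)<0.179$. The right side is then less than $3.8(0.179+0.05)+0.117<0.99$.

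\emph{Case 2: $1/3\le\rho<1$.} Put $B=(1+\rho)t/\sigma$, so that $B\ge\sqrt2\,t$. We have $2t-d'\ge2$ for all large $t$, and also under \eqref{eq:num}. It follows that
\[
\Pr(m_j<1/2)=\Pb\Bigl\{\frac{\rho(t+d')-t}\sigma\Bigr\}
=\Pb\Bigl(B-\frac{2t-\rho d'}\sigma\Bigr)\ge\Pb(B-2).
\]
Since $m_j\le1$,
\[
\E(\chi_j)\le1-\tfrac12\Pb(B-2)+C\,\Pb(B).
\]
By \eqref{eq:ell}, the ratio $\Pb(B-2)/\Pb(B)$ increases to infinity with $B$. It therefore exceeds $2C$ for all large $t$, uniformly in $\rho$. At a conventional level $B>2$, so the ratio exceeds $\Pb(0)/\Pb(2)>21>2\times3.8$. In either situation $\E(\chi_j)<1$.

All the requirements on $t$ depend only on $\gamma$. This gives the constant $\alpha_\gamma$.

\subsection{Proof of Theorem~\ref{thm:trunc}}
In \eqref{eq:Q}, write $\alpha=\sin^2\theta_0$ and $b=\sin^2\theta$ with $0<\theta\le\theta_0<\pi/2$. Then $Q(b)=\sin\theta\cos(\theta_0-\theta)/\sin\theta_0$, and
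\[
0<\frac{d\log Q}{d\log b}=\frac{1+\tan\theta\tan(\theta_0-\theta)}2
=\frac{\cos(2\theta-\theta_0)}{\cos(2\theta-\theta_0)+\cos\theta_0}
\le\frac1{1+\sqrt{1-\alpha}}\le\frac1{1.9}.
\]
Since $\beta=b_k$, integration gives $b_j\le\beta(j/k)^{1.9}$ for $j\le k$. Hence $\{\HC_{n,k}\ge c\}\subset\mathcal C_k(\beta,1.9)$.

Apply Section~\ref{sec:main} at the conventional level $\beta$, with $\gamma=1.9$, $C=3.8$ and $t=t_\beta$. If $\lambda<\lambda_0$, Proposition~\ref{prop:path} gives $J_i\le1$. If $\lambda\ge\lambda_0$, it gives $J_i^{1/a}\le f+Cg\le1+2.8g$. In the latter case, each of the $kg$ selected indices that are not stable satisfies \eqref{eq:bad}.

By \eqref{eq:num} and \eqref{eq:weak}, the event \eqref{eq:bad} has probability at most $\varepsilon_\beta$ for every $j$. Therefore
\[
\E(J_i)\le\{\E(J_i^{1/a})\}^a\le1+2.8K\varepsilon_\beta,
\]
and \eqref{eq:J} gives the upper bound.

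For the lower bound, if any block has common $p$-value at most $\beta$, then $p_{(k)}\le\beta$ and $\HC_{n,k}\ge c$. This happens with probability $1-(1-\beta)^K$.

\end{document}
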